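\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),leftmargin=*}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{result}[thm]{Result}
\newtheorem{fact}[thm]{Fact}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Cl}[1]{\mathcal C^{(#1)}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Inverse-Free Testing of the Clifford Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

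\begin{abstract}
Membership in the third level of the Clifford hierarchy can be tested with a constant number of queries to an unknown unitary and its inverse. Bao, Bri\"et, Castro-Silva, van Dordrecht, and Helsen asked whether the inverse is needed. We settle this question for qubits at every level: the $k$-th level has an inverse-free tester whose query complexity is independent of the number $n$ of qubits if and only if $k\leq3$. For the third level, we use the cocycle formed by the quantum derivatives of a gate $U$ to show that $UU^T$ is a Clifford gate, and we obtain a tester with $O(1/\eps)$ queries. For each $k\geq4$, we prove that $n/2-O(\log n)$ queries are necessary. We also show, by integrating approximate cocycles, that the fourth level can be tested with $O(\sqrt{\log n}+1/\sqrt\eps)$ queries when the inverse is available.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
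\tableofcontents

\section{Introduction}

The Clifford hierarchy $\Cl1\subseteq\Cl2\subseteq\cdots$ of Gottesman and Chuang~\cite{GC} sorts quantum gates by the cost of implementing them through teleportation. The testing problem for the hierarchy is to decide, with few queries to an unknown $n$-qubit unitary $U$, whether $U$ lies in $\Cl k$ or is $\eps$-far from it. Since the levels are defined by conjugation, the natural tests query both $U$ and $U^*$. A physical device, however, usually cannot be run backwards. A tester that queries only $U$ is called \emph{inverse-free}.

Inverse-free testers with a constant number of queries are known for the two levels that are groups~\cite{Wang,GNW,Hinsche}. Bu, Gu, and Jaffe~\cite{BGJ} proposed a test for all levels based on quantum derivatives, and Bao, Bri\"et, Castro-Silva, van Dordrecht, and Helsen~\cite{Bao} proved it sound for $\Cl3$. That test uses $U^*$. The first open problem of~\cite[Section~1.2]{Bao} asks whether $\Cl3$ has an efficient inverse-free tester, and raises the same issue for the higher levels.

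We answer this for qubits: the inverse can be removed at the third level, while every higher level needs $\Omega(n)$ queries without it. Our starting point is the description of the hierarchy by Aftab~\cite{Aftab}, in which a gate is replaced by the non-abelian $1$-cocycle of its quantum derivatives, and every such cocycle integrates to a gate. We use the cocycle identities to find a description of $\Cl3$ that does not involve $U^*$. We use a robust form of integrability, which does not require the values of the cocycle to lie in a group, to prove soundness at the third and fourth levels.

\subsection{Summary and Comparison of Results}

\subsubsection{Summary of Results}
Write $w(a)$, $a\in V_n=\F_2^{2n}$, for the Weyl operators. Applying $U\otimes U$ to a Bell state produces the Choi state of $Uw(a)U^T$, so these operators are accessible without the inverse.

\begin{result}[Informal Version of Proposition~\ref{prop:transpose} and Theorem~\ref{thm:three}]\label{res:three}
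A unitary $U$ lies in $\Cl3$ if and only if $Uw(a)U^T\in\Cl2$ for all $a\in V_n$. As a consequence, $\Cl3$ has a non-adaptive inverse-free tester with one-sided error that uses $O(1/\eps)$ queries and $O(n/\eps)$ other gates.
\end{result}

No such tester exists above the third level.

\begin{result}[Informal Version of Theorem~\ref{thm:indist} and Corollary~\ref{cor:lower}]\label{res:lower}
Fix $k\geq4$ and $0<\eps<1$. Every inverse-free $\eps$-tester for $\Cl k$ makes at least $n/2-O(\log n)$ queries, even if it is adaptive, has two-sided error, and has unlimited quantum memory.
\end{result}

At the fourth level, we show that this cost is caused by the missing inverse.

\begin{result}[Informal Version of Theorem~\ref{thm:four} and Corollary~\ref{cor:norm}]\label{res:four}
With queries to $U$ and $U^*$, the level $\Cl4$ has a tester with $O(\sqrt{\log n}+1/\sqrt\eps)$ queries. Moreover, if the fifth quantum uniformity measure of $U$ is $1-\delta$ with $\delta\ll1/\log n$, then $U$ has fidelity $1-O(\delta)$ with a gate in $\Cl4$.
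\end{result}

\subsubsection{Comparison of Results}
The closest earlier results are the following.

\begin{enumerate}
\item The tester of~\cite{Bao} for $\Cl3$ makes $O(1/\eps)$ queries to $U$ and $U^*$. Result~\ref{res:three} has the same complexity without $U^*$. The device of applying $U\otimes U$ to a Bell state comes from the Clifford tester of Hinsche et al.~\cite{Hinsche}. The new ingredient is that $UU^T\in\Cl2$ for every $U\in\Cl3$.

\item The $\Omega(n^{1/4})$ lower bound of~\cite{Hinsche} concerns Clifford testers with no quantum memory and no auxiliary system. We know of no earlier lower bound that grows with $n$ for general inverse-free testers of any level.

\item Soundness of the test in~\cite{BGJ} was known up to $\Cl3$. The proof in~\cite{Bao} stops there because $\Cl3$ is not a group. For $\Cl4$, the best earlier bounds known to us are polynomial in $n$, and come from learning~\cite{Low} or from general testers for finite sets~\cite{HLM}. Our Proposition~\ref{prop:round} follows the strategy of~\cite{Bao,ET}. Its cases $k\leq2$ are essentially in~\cite{Bao}, and the case $k=3$ is new.
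\end{enumerate}

We do not treat qudits of odd dimension. We also leave open whether the dependence on $n$ in Result~\ref{res:four} can be removed, and whether the inverse helps for $k\geq5$.

\subsection{Related Works}
The Stone--von Neumann theorem was applied to the hierarchy by de Silva~\cite{deSilva} before its cohomological formulation in~\cite{Aftab}. Every gate in $\Cl3$ is monomial up to Clifford factors, by Beigi and Shor~\cite{BS}. Marcus, Subramanian, and Dall'Agnol~\cite{MSD} extended this to $\Cl4$, and de Silva and Lautsch~\cite{dSL} showed that it fails for $\Cl5$. Our Proposition~\ref{prop:lagrangian} is a version of the theorem of~\cite{MSD} in which only most derivatives are controlled. The commutative algebra used in Section~\ref{sec:three} goes back to Caranti, Dalla Volta, and Sala~\cite{CDS}, and He, Robitaille, and Tan~\cite{HRT} used such algebras to describe the permutation gates in $\Cl3$.

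Our lower bound draws on the recording methods of Zhandry~\cite{Zhandry} and of Ma and Huang~\cite{MH}, and on the use of a random Clifford gate to exclude degenerate queries in~\cite{MPSY}. The link between Clifford averages and doubly even codes is well known; see~\cite{GNW}. Tang and Wright~\cite{TW} showed that inverses are also needed for amplitude amplification.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and states the results we cite. Section~\ref{sec:framework} proves robust integrability. Sections~\ref{sec:three}, \ref{sec:lower}, and~\ref{sec:four} prove Results~\ref{res:three}, \ref{res:lower}, and~\ref{res:four}, respectively. Section~\ref{sec:lower} depends only on Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $d=2^n$ and $\cH_n=(\mathbb C^2)^{\otimes n}$. Logarithms are in base $2$, expectations are uniform, and $A\propto B$ means equality up to a phase. Put $\langle A,B\rangle=\operatorname{Tr}(A^*B)/d$ and $\|A\|_2^2=\langle A,A\rangle$. The formula
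\[
\dist(U,W)=\min_{|\lambda|=1}\|U-\lambda W\|_2=\bigl(2-2|\langle U,W\rangle|\bigr)^{1/2}
\]
defines a bi-invariant metric on the projective unitary group. Transposes are taken in the computational basis. A unitary is \emph{monomial} if it has the form $\ket x\mapsto\beta(x)\ket{\sigma(x)}$ for a permutation $\sigma$ of $\F_2^n$ and a function $\beta:\F_2^n\to U(1)$.

A map from $\F_2^l$ to an abelian group has \emph{degree at most $e$} if all of its $(e+1)$-fold finite differences are trivial.

\begin{fact}\label{fact:degree}
Let $F$ be a map from $\F_2^l$ to an abelian group.
\begin{enumerate}
\item For $\sigma:\F_2^{l'}\to\F_2^l$, we have $\deg(F\circ\sigma)\leq\deg F\cdot\deg\sigma$.
\item If $F(x,y)$ has degree at most $e$ in $x$ for each $y$, and in $y$ for each $x$, then $\deg F\leq2e$.
\item If $\deg F\leq e$ and $F$ is trivial outside a set of density at most $2^{-e-1}$, then $F$ is trivial.
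\end{enumerate}
\end{fact}

Part (1) is proved in~\cite{AM}. Part (2) follows by splitting each difference into its $x$ and $y$ parts. Part (3) follows by taking a random $(e+1)$-dimensional cube through a given point.

\subsection{Clifford Hierarchy}
For $a=(s,t)\in V_n=\F_2^n\oplus\F_2^n$, let $w(a)=i^{-s\cdot t}Z^tX^s$, with $s\cdot t$ computed in $\mathbb Z$. These operators are Hermitian and orthonormal, and
\[
w(a)w(b)=m(a,b)\,w(a+b)=(-1)^{[a,b]}w(b)w(a),
\]
where $m(a,b)^4=1$ and $[\cdot,\cdot]$ is the standard symplectic form. For a subspace $L\subseteq V_n$, let $\cA_L$ be the algebra spanned by $\{w(a):a\in L\}$. The level $\Cl1$ consists of the operators $\lambda w(a)$ with $|\lambda|=1$, and $U\in\Cl{k+1}$ means that $Uw(a)U^*\in\Cl k$ for all $a$. We use the following standard properties freely.

\begin{fact}\label{fact:standard}
\leavevmode
\begin{enumerate}
\item The levels are nested. The sets $\Cl1$ and $\Cl2$ are groups closed under transposition. For $k\geq2$, we have $\Cl2\Cl k\Cl2=\Cl k$.
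\item The joint eigenspaces of the maps $T\mapsto w(a)Tw(a)$ are the lines $\mathbb Cw(b)$. In particular, $\E_a\,w(a)Tw(a)=\langle I,T\rangle I$.
\item Every Clifford gate induces a symplectic map on $V_n$. If $u_1,\dots,u_l$ is a basis of an isotropic subspace, then some Clifford gate conjugates each $w(u_i)$ to $Z_i$.
\item A monomial unitary is Clifford if and only if $\sigma$ is affine and $\deg\beta\leq2$. If $f:\F_2^n\to\F_2$ has degree at most $k$, then $D_f:=\diag((-1)^f)$ lies in $\Cl k$.
\end{enumerate}
\end{fact}

\subsection{Quantum Derivatives}
The quantum derivative of $U$ in direction $a$ is $\partial_aU=w(a)B_U(a)$, where
\[
B_U(a):=Uw(a)U^*.
\]
The derivatives satisfy the $1$-cocycle identity $\partial_{a+b}U=w(a)(\partial_bU)w(a)\,\partial_aU$. In terms of the field $B=B_U$, this identity reads
\begin{equation}\label{eq:cocycle}
B(a)B(b)=m(a,b)\,B(a+b).
\end{equation}

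\begin{fact}[Integrability; {\cite[Section~3.2]{Aftab}}]\label{fact:integrate}
Every unitary-valued map $B$ on $V_n$ that satisfies~\eqref{eq:cocycle} equals $B_U$ for some unitary $U$ on $\cH_n$, and $U$ is unique up to a phase.
\end{fact}

\subsection{Property Testing}
Define
\[
F_k(U)=\max_{W\in\Cl k}|\langle W,U\rangle|^2,\qquad
\Delta_k(U)=\min_{W\in\Cl k}\dist(U,W).
\]
Then $1-F_k\leq\Delta_k^2\leq2(1-F_k)$.

\begin{defn}
An \emph{$\eps$-tester} for $\Cl k$ is a quantum query algorithm that accepts with probability at least $2/3$ if $U\in\Cl k$, and rejects with probability at least $2/3$ if $F_k(U)\leq1-\eps$. It has \emph{one-sided error} if it always accepts $U\in\Cl k$. It is \emph{inverse-free} if each query is an application of $U$ to an $n$-qubit register.
\end{defn}

The Choi state of a unitary $W$ is $(W\otimes I)\ket\Omega$, where $\ket\Omega=d^{-1/2}\sum_x\ket{x,x}$. The six-copy test of Gross, Nezami, and Walter~\cite[Theorem~3.3]{GNW} always accepts stabilizer states. It rejects a pure state with probability at least $(1-F)/4$, where $F$ is the largest squared overlap with a stabilizer state. For the Choi state of $W$, one has $F_2(W)\leq F\leq\max\{F_2(W),1/2\}$ by~\cite{Hinsche}. Together these give the following.

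\begin{fact}\label{fact:gnw}
There is a test on six copies of the Choi state of $W$, using $O(n)$ gates, that always accepts if $W\in\Cl2$ and rejects with probability at least $\Delta_2(W)^2/16$ in general.
\end{fact}

\section{Formal Framework}\label{sec:framework}
We show that a field whose values are close to $\Cl k$ on average, with $k\leq3$, can be rounded to an exact cocycle with most of its values in $\Cl k$. We then write out the cocycle of a monomial gate.

\subsection{Separation}
The first part of the next lemma is a form of the separation lemma of~\cite{Bao}. The second part is our substitute for a group law on $\Cl3$.

\begin{lem}\label{lem:gap}
\leavevmode
\begin{enumerate}
\item If $A,A'\in\Cl k$ and $\dist(A,A')<2^{3/2-k}$, then $A\propto A'$.
\item If $A_1,A_2,A_3\in\Cl3$ and $\dist(A_1A_2,A_3)\leq1/6$, then $A_1A_2\propto A_3$.
\end{enumerate}
\end{lem}

\begin{proof}
Note that $\|B_A(a)-B_{A'}(a)\|_2\leq2\dist(A,A')$ for all unitaries $A,A'$. Note also that two proportional Hermitian unitaries whose difference has norm less than $2$ are equal.

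Part (1) holds for $k=1$ by orthogonality. For $k\geq2$, these remarks and induction give $B_A=B_{A'}$, so $A\propto A'$.

For (2), fix $a$ and consider the Clifford gates $K=B_{A_2}(a)$ and $K'=B_{A_3}(a)$. We have
\[
\|A_1K-K'A_1\|_2=\|B_{A_1A_2}(a)-B_{A_3}(a)\|_2\leq1/3<2^{-3/2}.
\]
Both $A_1K$ and $K'A_1$ lie in $\Cl3$, so they are proportional by (1). Thus $B_{A_1A_2}(a)=A_1KA_1^*$ is proportional to $B_{A_3}(a)$, and hence equal to it. Since $a$ was arbitrary, $A_1A_2\propto A_3$.
\end{proof}

\subsection{Robust Integrability}
Define
\[
e_k(U):=\E_a\,\Delta_k(B_U(a))^2=\E_a\,\Delta_k(\partial_aU)^2.
\]

\begin{prop}\label{prop:round}
Let $k\in\{1,2,3\}$, and suppose that $e:=e_k(U)\leq10^{-4}$. There is a unitary $U'$ with $\dist(U,U')^2\leq16e$ such that $B_{U'}(a)\in\Cl k$ for all $a$ outside a set of density at most $400e$.
\end{prop}

\begin{proof}
Put $\Delta(a)=\Delta_k(B_U(a))$ and $\Gamma=\{a:\Delta(a)\leq1/20\}$. The complement of $\Gamma$ has density at most $400e\leq1/25$. For $a\in\Gamma$, let $\rho_0(a)$ be the projective class of an element of $\Cl k$ nearest to $B_U(a)$. If $a,b,a+b\in\Gamma$, then~\eqref{eq:cocycle} gives $\dist(\rho_0(a)\rho_0(b),\rho_0(a+b))\leq3/20$. By Lemma~\ref{lem:gap}(2),
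\begin{equation}\label{eq:partial}
\rho_0(a)\rho_0(b)=\rho_0(a+b)\qquad(a,b,a+b\in\Gamma).
\end{equation}

\begin{enumerate}
\item \emph{Extension to a homomorphism.} We use self-correction, as in~\cite{BLR}. Call $r$ admissible for $a\in V_n$ if $r,a+r\in\Gamma$, and in that case put $\rho(a)=\rho_0(a+r)\rho_0(r)^{-1}$. By~\eqref{eq:partial}, two admissible choices $r,r'$ with $r+r'\in\Gamma$ give the same value. For any two admissible $r,r'$, a union bound provides an admissible $r''$ with $r+r'',r'+r''\in\Gamma$. So $\rho$ is well defined, and it agrees with $\rho_0$ on $\Gamma$ by~\eqref{eq:partial}. Choosing $r$ with $r,b+r,a+b+r\in\Gamma$ shows that $\rho(a)\rho(b)=\rho(a+b)$.

By Markov's inequality, for every $a$ there is an $r$ with $\Delta(r),\Delta(a+r)\leq2\sqrt e$. This $r$ is admissible, so $\dist(\rho(a),B_U(a))\leq4\sqrt e$ for every $a$.

\item \emph{The multiplier.} Since $\rho(a)^2=1$, the class $\rho(a)$ contains a Hermitian unitary $B(a)$, unique up to sign. The number $\langle B(a),B_U(a)\rangle$ is real, so we may choose the sign so that $\|B(a)-B_U(a)\|_2\leq4\sqrt e$. Write $B(a)B(b)=\lambda B(a+b)$. Comparing this with its adjoint gives $B(a)B(b)B(a)=\lambda^2B(b)$, and squaring gives $\lambda^4=1$. Since $|\lambda-m(a,b)|\leq12\sqrt e<\sqrt2$, we have $\lambda=m(a,b)$.

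\item \emph{Integration.} By Fact~\ref{fact:integrate}, $B=B_{U'}$ for some $U'$, and $B(a)\in\Cl k$ for $a\in\Gamma$. By Fact~\ref{fact:standard}(2),
\[
|\langle U,U'\rangle|^2=\E_a\langle B_U(a),B(a)\rangle\geq1-8e,
\]
which gives $\dist(U,U')^2\leq16e$.\qedhere
\end{enumerate}
\end{proof}

\begin{cor}\label{cor:low}
For $k\in\{1,2\}$ and every unitary $U$, we have $\Delta_{k+1}(U)^2\leq2\cdot10^4\,e_k(U)$.
\end{cor}

\begin{proof}
Since $\Delta_{k+1}^2\leq2$, we may assume that $e_k(U)\leq10^{-4}$ and take $U'$ from Proposition~\ref{prop:round}. As $\Cl k$ is a group, $\{a:B_{U'}(a)\in\Cl k\}$ is a subgroup of $V_n$. Its density exceeds $1/2$, so $U'\in\Cl{k+1}$.
\end{proof}

\subsection{Monomial Gates}
The following observation also underlies~\cite{BS,MSD}.

\begin{lem}\label{lem:monomial}
Suppose that $L\subseteq V_n$ is Lagrangian and that every $B_U(a)$ normalizes $\cA_L$. After multiplying $U$ on both sides by Clifford gates, we have
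\begin{equation}\label{eq:monomial}
U=\sum_x\alpha(x)\ket x\bra{\pi(x)},
\end{equation}
where $\pi$ is a permutation of $\F_2^n$ with $\pi(0)=0$, and $\alpha:\F_2^n\to U(1)$ satisfies $\alpha(0)=1$.
\end{lem}

\begin{proof}
The algebra $U^*\cA_LU$ is normalized by every $w(a)$, so it is spanned by Weyl operators. It is commutative of dimension $d$, so it equals $\cA_{L'}$ for a Lagrangian $L'$. By Fact~\ref{fact:standard}(3), we may assume that $\cA_L$ and $\cA_{L'}$ are both the diagonal algebra. Then $U$ is monomial, and a factor from $\Cl1$ gives the normalization.
\end{proof}

For $U$ as in~\eqref{eq:monomial}, define a group law on $\F_2^n$ and a $2$-cocycle for it by
\[
x\circ y=\pi^{-1}(\pi(x)+\pi(y)),\qquad \gamma(x,y)=\frac{\alpha(x\circ y)}{\alpha(x)\alpha(y)}.
\]
Both are symmetric in $x$ and $y$. A direct computation gives $B_U(\pi(y),t)\propto Q_{y,t}$, where
\begin{equation}\label{eq:Q}
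Q_{y,t}\ket x=\gamma(x,y)\,(-1)^{t\cdot\pi(x)}\ket{x\circ y}.
\end{equation}

\section{Third Clifford Level}\label{sec:three}

\subsection{The Transposed Field}
Define $T_U(a):=Uw(a)U^T$. It is related to $B_U$ by
\begin{equation}\label{eq:TB}
T_U(a)=B_U(a)\,UU^T,\qquad B_U(a)\propto T_U(a+b)\,T_U(b)^*.
\end{equation}

\begin{lem}\label{lem:CCT}
If $C\in\Cl2$, then $T_C(a)\in\Cl1$ for all $a$.
\end{lem}

\begin{proof}
Since $\overline{w(b)}=\pm w(b)$, the gates $C$ and $\overline C$ induce the same symplectic map. Hence $CC^T=C\overline C^{\,-1}$ commutes with each Weyl operator up to sign, so it lies in $\Cl1$. Now use~\eqref{eq:TB}.
\end{proof}

\begin{prop}\label{prop:transpose}
A unitary $U$ lies in $\Cl3$ if and only if $T_U(a)\in\Cl2$ for all $a\in V_n$.
\end{prop}

\begin{proof}
If every $T_U(a)$ is Clifford, then so is every $B_U(a)$, by~\eqref{eq:TB}. For the converse, let $U\in\Cl3$. We use the symplectic, affine, and phase parts of the cocycle $B_U$ in turn.

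\begin{enumerate}
\item \emph{Symplectic data.} By~\eqref{eq:cocycle}, the symplectic maps induced by the $B_U(a)$ form a $2$-group. The number $\prod_{j=1}^n(2^j+1)$ of Lagrangians is odd, so this group preserves one of them. By Lemma~\ref{lem:CCT}, the desired conclusion is unchanged when $U$ is multiplied on either side by a Clifford gate. By Lemma~\ref{lem:monomial}, we may therefore assume~\eqref{eq:monomial}. Then $UU^T=\diag(g)$ with $g=\alpha^2$, and by~\eqref{eq:TB} it suffices to prove $\deg g\leq2$.

\item \emph{Affine data.} Each $Q_{y,0}$ is Clifford, so $x\circ y$ is affine in $x$. By symmetry, $xy:=x\circ y+x+y$ is a commutative bilinear product on $\F_2^n$. The associativity of $\circ$ and the identity $x\circ x=0$ give
\begin{equation}\label{eq:algebra}
(xy)z=x(yz),\qquad xx=0.
\end{equation}

\item \emph{Phase data.} By Lemma~\ref{lem:CCT} applied to $Q_{y,0}^T$, the diagonal gate $Q_{y,0}^TQ_{y,0}$ lies in $\Cl1$. Its entries are $\gamma(x,y)^2$, and $\gamma(0,y)=1$. Thus
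\begin{equation}\label{eq:g}
g(x\circ y)=g(x)g(y)(-1)^{b(x,y)}
\end{equation}
for a function $b$ that is linear in $x$ and symmetric, hence bilinear. The $2$-cocycle identity $b(x,y)+b(x\circ y,z)=b(y,z)+b(x,y\circ z)$ reduces to
\begin{equation}\label{eq:invariant}
b(xy,z)=b(x,yz).
\end{equation}

\item \emph{The degree of $g$.} Fix $h\in\F_2^n$. By~\eqref{eq:algebra} and~\eqref{eq:invariant}, we have $(hy)(hz)=0$ and $b(hy,hz)=0$. So~\eqref{eq:g} gives $g(hy+hz)=g(hy)g(hz)$, which says that $y\mapsto g(hy)$ is a character. In the same way, $(h+y)(hy)=0$ and $b(h+y,hy)=0$. In particular, $(h+y)\circ(hy)=h\circ y$. Applying~\eqref{eq:g} to both sides gives
\[
g(h+y)\,g(hy)=g(h)\,g(y)\,(-1)^{b(h,y)}.
\]
Hence $y\mapsto g(h+y)/g(y)$ is a constant multiple of a character for every $h$, and $\deg g\leq2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{The Tester}
One \emph{round} of the test makes twelve parallel queries. It draws $a\in V_n$ uniformly, prepares six copies of
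\[
(U\otimes U)(w(a)\otimes I)\ket\Omega=(T_U(a)\otimes I)\ket\Omega,
\]
and runs the test of Fact~\ref{fact:gnw} on them. Let $r(U)$ be the probability that the round rejects.

\begin{thm}\label{thm:three}
There is an absolute constant $c_1>0$ such that every $n$-qubit unitary $U$ satisfies
\[
c_1\Delta_3(U)^2\leq r(U)\leq24\,\Delta_3(U)^2.
\]
Hence $\Cl3$ has a non-adaptive inverse-free $\eps$-tester with one-sided error that uses $O(1/\eps)$ queries and $O(n/\eps)$ other gates.
\end{thm}

\begin{proof}
Since $\Cl2$ is a group, \eqref{eq:TB} gives $\Delta_2(B_U(a))\leq\Delta_2(T_U(a+b))+\Delta_2(T_U(b))$. Square this and average over $a$ and $b$. With Fact~\ref{fact:gnw}, we obtain
\[
e_2(U)\leq4\,\E_a\,\Delta_2(T_U(a))^2\leq64\,r(U).
\]
The lower bound now follows from Corollary~\ref{cor:low}.

For the upper bound, let $U'\in\Cl3$ be nearest to $U$. By Proposition~\ref{prop:transpose}, the six-copy state prepared from $U'$ is accepted with certainty. Since $\dist(T_U(a),T_{U'}(a))\leq2\Delta_3(U)$, its squared overlap with the state prepared from $U$ is at least $1-24\Delta_3(U)^2$.

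The tester runs $\lceil2/(c_1\eps)\rceil$ independent rounds and accepts if all of them do.
\end{proof}

\section{Higher Levels without the Inverse}\label{sec:lower}
The lower bound comes from comparing a random quartic phase gate with a fully random one, each preceded by a random Clifford gate.

\begin{thm}\label{thm:indist}
Let $U=D_fC$, where $C$ is a uniformly random Clifford gate and $f:\F_2^n\to\F_2$ is independent of $C$. Suppose that $f$ is either uniform among the functions of degree at most $4$, or uniform among all functions. The acceptance probabilities of an inverse-free algorithm with $t$ queries in these two cases differ by at most $6\sqrt t\;2^{t/2-n/4}$.
\end{thm}

We first show that quartic polynomials separate a certain class of subsets of $\F_2^n$. We then show that the set of points at which an inverse-free algorithm evaluates $f$ almost always belongs to this class.

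\subsection{Doubly Even Sets}

\begin{defn}
A set $Z\subseteq\F_2^n$ is \emph{$j$-null} if $\sum_{z\in Z}f(z)=0$ for every $f:\F_2^n\to\F_2$ of degree at most $j$. A \emph{relation} is a $1$-null set, that is, a set of even size with sum zero. A set is \emph{doubly even} if every relation contained in it has size divisible by $4$.
\end{defn}

Subsets of doubly even sets are doubly even.

\begin{lem}\label{lem:quartic}
If $X_0\neq Y_0$ are doubly even, then $\sum_{x\in X_0}f(x)\neq\sum_{y\in Y_0}f(y)$ for some $f$ of degree at most $4$.
\end{lem}

\begin{proof}
Write $Z[f]=\{z\in Z:f(z)=1\}$. We use three observations.
\begin{enumerate}[label=(\alph*)]
\item If $Z$ is $j$-null and $\deg f\leq i\leq j$, then $Z[f]$ is $(j-i)$-null.
\item The affine functions on a nonempty $2$-null set form a space of dimension at least $4$. Otherwise the set lies in an affine subspace of dimension at most $2$, where the indicator of a point is quadratic.
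\item If $Y$ is doubly even, then the indicator of each relation $R\subseteq Y$ agrees on $Y$ with an affine function. Indeed, for any relation $R'\subseteq Y$, the sizes of $R$, $R'$, and $R\triangle R'$ are multiples of $4$, so $|R\cap R'|$ is even. The functions on $Y$ orthogonal to all relations are exactly the affine ones.
\end{enumerate}

Suppose that the lemma fails. After removing common points, we may assume that $X_0$ and $Y_0$ are disjoint, that $X_0\neq\emptyset$, and that $X_0\cup Y_0$ is $4$-null. Choose an affine function $\ell_0$ for which $X:=X_0[\ell_0]$ is nonempty and minimal under inclusion. Put $Y=Y_0[\ell_0]$ and $Z=X\cup Y$. Then $Z$ is $3$-null. By (c) and minimality, $X$ contains no relation other than $\emptyset$ and possibly $X$. In particular, every function on $X$ with support of even size is affine.

It follows that there is an affine $\ell$ with $Z[\ell]\neq\emptyset$ and $|X[\ell]|\leq2$. Choose such an $\ell$ with $A:=Z[\ell]$ minimal. Then the only nonzero affine function on $Z$ supported in $A$ is $\ell$. The set $A$ is $2$-null. Let $E$ be the space of functions on $Z$ that have the form $\ell\ell'$ with $\ell'$ affine and that vanish on $X$. By (b), $\dim E\geq4-|A\cap X|$.

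For $q\in E$, the set $Z[q]$ is a relation contained in $Y$. By (c), there is an affine function $\ell_q$ that agrees with $q$ on $Y$, and we may choose $\ell_q$ linearly in $q$. Then $Z[q+\ell_q]$ is a relation contained in $X$. So the linear map $q\mapsto(q+\ell_q)|_Z$ has rank at most $1$, and its kernel has dimension at least $3-|A\cap X|$.

This kernel consists of affine functions on $Z$ supported in $A\setminus X$. By the minimality of $A$, its dimension is at most $1$ if $A\cap X=\emptyset$, and is $0$ otherwise. Since $|A\cap X|\leq2$, both cases are contradictory.
\end{proof}

\subsection{Truncation}
We may write $U=D_fGC$, where $G$ is an independent uniformly random affine permutation of the computational basis, since $GC$ is again a uniform Clifford gate. After deferring measurements, the algorithm prepares
\[
\psi=W_tUW_{t-1}\cdots W_1UW_0\ket0
\]
and then makes a projective measurement. Here the $W_j$ are fixed unitaries on a space $\mathcal K$ that contains the query register as a tensor factor. For a random vector $\xi$, write $\|\xi\|_{L^2}=(\E\|\xi\|^2)^{1/2}$.

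For doubly even $Y$ with $|Y|\leq t$, define vectors $\phi_Y\in\mathcal K$ by $\phi_\emptyset=W_0\ket0$ and
\begin{equation}\label{eq:phi}
\phi_Y=\sum_{y\in Y}W_{|Y|}\ket y\bra yGC\,\phi_{Y\setminus\{y\}}.
\end{equation}
They do not depend on $f$. Put $\chi_Y(f)=\prod_{y\in Y}(-1)^{f(y)}$ and
\[
\widetilde\psi_j=\sum_{|Y|=j}\chi_Y(f)\,\phi_Y,\qquad p_j=\sum_{|Y|=j}\E\|\phi_Y\|^2,
\]
where both sums run over doubly even sets. Call a pair $(Y,y)$ \emph{allowed} if $y\notin Y$ and $Y\cup\{y\}$ is doubly even.

\begin{lem}\label{lem:truncate}
The two acceptance probabilities in Theorem~\ref{thm:indist} differ by at most $4\sqrt{t(1-p_t)}$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:quartic}, the characters $\chi_Y$ with $Y$ doubly even are orthonormal under either distribution of $f$. Hence $\|\widetilde\psi_j\|_{L^2}^2=p_j$. Moreover, if $\Pi$ is the accepting projector, then $\|\Pi\widetilde\psi_t\|_{L^2}$ is the same in both cases. Now
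\[
W_jU\widetilde\psi_{j-1}=\sum_{|Y|=j-1}\ \sum_{y\in\F_2^n}\chi_Y(f)(-1)^{f(y)}\,W_j\ket y\bra yGC\,\phi_Y.
\]
These terms are orthogonal in $L^2$: those with different $y$ are orthogonal in $\mathcal K$, and those with equal $y$ carry orthogonal characters. The sum over allowed pairs is $\widetilde\psi_j$. Therefore $\|W_jU\widetilde\psi_{j-1}-\widetilde\psi_j\|_{L^2}^2=p_{j-1}-p_j$, and
\[
\|\psi-\widetilde\psi_t\|_{L^2}\leq\sum_{j=1}^t\sqrt{p_{j-1}-p_j}\leq\sqrt{t(1-p_t)}.
\]
The two values of $\|\Pi\psi\|_{L^2}$ thus differ by at most $2\sqrt{t(1-p_t)}$. Their squares are the acceptance probabilities.
\end{proof}

\subsection{Removing the Clifford Gate}
It remains to show that $p_t$ is close to $1$. For even $l\geq2$, let $\Pi^C$ be the projector on $\cH_n^{\otimes l}$ onto the span of the vectors $C^*\ket{x_1}\otimes\cdots\otimes C^*\ket{x_l}$ with $x_1+\cdots+x_l=0$.

\begin{lem}\label{lem:twirl}
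There is a projector $\Pi^0$ on $\cH_n^{\otimes l}$, independent of $C$, such that $\E_C(\Pi^C-\Pi^0)^2\preceq(2/d)I$. If $l\equiv2\pmod4$, then $\Pi^0=0$.
\end{lem}

\begin{proof}
Since $l$ is even,
\[
\Pi^C=\frac1d\sum_{z\in\F_2^n}(C^*Z^zC)^{\otimes l}=\frac1d\sum_{a\in L}w(a)^{\otimes l}
\]
for a uniformly random Lagrangian $L$. Each nonzero $a$ lies in $L$ with probability $1/(d+1)$. Hence $\E_C\Pi^C=(I+\Sigma/d)/(d+1)$, where $\Sigma=\sum_{a\in V_n}w(a)^{\otimes l}$. After regrouping the qubits, $\Sigma$ is the $n$-th tensor power of
\[
I+X^{\otimes l}+Z^{\otimes l}+(-1)^{l/2}X^{\otimes l}Z^{\otimes l}.
\]
If $l\equiv2\pmod4$, this operator has eigenvalues $\pm2$. So $\Sigma\preceq dI$, and we take $\Pi^0=0$. If $4\mid l$, then $\Pi^0:=\Sigma/d^2$ is the projector onto the common fixed space of all $w(a)^{\otimes l}$. In that case $\Pi^C-\Pi^0$ is a projector with mean $(I-\Pi^0)/(d+1)$.
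\end{proof}

\begin{lem}\label{lem:mass}
If $t\leq n$, then $p_t\geq1-2^{t+1}/\sqrt d$.
\end{lem}

\begin{proof}
We run the algorithm with two substitute oracles $J^C$ and $J^0$ that store their inputs. The first reproduces $p_t$. The second does not depend on $C$ and preserves the norm.

\begin{enumerate}
\item \emph{The substitute oracles.} We work in $\bigoplus_Y\mathcal K\otimes\cH_n^{\otimes Y}$, where $Y$ runs over doubly even sets and there is one storage register for each point of $Y$. Fix $Y$ with $|Y|<t$, and list its affine span as $\aff Y=\{z_1,\dots,z_s\}$. Then $s\leq2^{|Y|-1}<d$, with $s=0$ if $Y=\emptyset$. Every pair $(Y,y)$ with $y\notin\aff Y$ is allowed.

For each $i$, choose a set $R_i\subseteq Y$ of odd size with sum $z_i$. If $(Y,z_i)$ is not allowed, choose it with $|R_i|\equiv1\pmod4$. This is possible: either $z_i\in Y$ and we take $\{z_i\}$, or $Y\cup\{z_i\}$ contains a relation of size $2$ modulo $4$, which must contain $z_i$.

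Let $\bullet$ stand for $C$ or $0$. On the summand $Y$, the oracle $J^\bullet$ first moves the content of the query register to a new storage register. Let $\Pi_i^\bullet$ be the projector $\Pi^\bullet$ on the new register and the registers labelled by $R_i$. Define
\begin{align*}
K_{z_i}^\bullet&=\Pi_i^\bullet(I-\Pi_{i-1}^\bullet)\cdots(I-\Pi_1^\bullet),\\
K_y^\bullet&=(d-s)^{-1/2}(I-\Pi_s^\bullet)\cdots(I-\Pi_1^\bullet)\qquad(y\notin\aff Y),
\end{align*}
so that $\sum_y(K_y^\bullet)^*K_y^\bullet=I$. Set
\[
J^\bullet\xi=\sum_{y:\ (Y,y)\text{ allowed}}\ket y\otimes K_y^\bullet\xi.
\]
Here $\ket y$ is placed in the query register and the new storage register is labelled $y$, so this term lies in the summand $Y\cup\{y\}$. Terms from different pairs $(Y,y)$ lie in orthogonal subspaces. Hence $J^C$ is a contraction. By Lemma~\ref{lem:twirl}, $K_y^0=0$ whenever $(Y,y)$ is not allowed, so $J^0$ is an isometry. Put $\xi_j^\bullet=W_jJ^\bullet\cdots W_1J^\bullet W_0\ket0$, starting in the summand $Y=\emptyset$.

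\item \emph{The oracle $J^C$ reproduces $p_t$.} Let $\Theta_Y$ be the set of restrictions to $Y$ of affine permutations of $\F_2^n$. By~\eqref{eq:phi}, the vector $\phi_Y$ depends on $G$ only through $\theta=G^{-1}|_Y$, which is uniform in $\Theta_Y$. We claim that, for $|Y|=j$, the $Y$-component of $\xi_j^C$ is
\begin{equation}\label{eq:record}
|\Theta_Y|^{-1/2}\sum_{\theta\in\Theta_Y}\phi_Y(\theta)\otimes\bigotimes_{y\in Y}C^*\ket{\theta(y)}.
\end{equation}
This is clear for $j=0$. For the inductive step, extend $\theta$ affinely to $\aff Y$ and expand the query register in the basis $C^*\ket x$. On the term indexed by $(\theta,x)$, the projector $\Pi_i^C$ acts as $1$ if $x=\theta(z_i)$, and as $0$ otherwise. The points $\theta(z_i)$ are distinct. Also, $|\Theta_{Y\cup\{y\}}|/|\Theta_Y|$ equals $1$ if $y\in\aff Y$, and $d-s$ otherwise. So, for allowed $(Y,y)$, the operator $K_y^C$ multiplies this term by $(|\Theta_Y|/|\Theta_{Y\cup\{y\}}|)^{1/2}$ if extending $\theta|_Y$ by $y\mapsto x$ gives an element of $\Theta_{Y\cup\{y\}}$, and annihilates it otherwise. Comparing with~\eqref{eq:phi} proves~\eqref{eq:record}.

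The terms of~\eqref{eq:record} are orthogonal. Hence $\|\xi_t^C\|_{L^2}^2=p_t$.

\item \emph{Comparison of the oracles.} Let $\xi$ be a vector in the summand $Y$ that does not depend on $C$. The map $J^\bullet$ is a composition of $s$ isometries, followed by a fixed contraction. The $i$-th isometry acts as $\zeta\mapsto\Pi_i^\bullet\zeta\oplus(I-\Pi_i^\bullet)\zeta$ on the branch in which all earlier projections failed, and as the identity on the other branches. For contractions $A_i,A_i'$ we have
\begin{equation}\label{eq:hybrid}
\|A_s\cdots A_1\xi-A_s'\cdots A_1'\xi\|\leq\sum_{i}\|(A_i-A_i')A_{i-1}'\cdots A_1'\xi\|.
\end{equation}
Take the primed maps to be the $0$-versions, so that each difference acts on a vector independent of $C$. By Lemma~\ref{lem:twirl}, each summand has $L^2$-norm at most $2\|\xi\|/\sqrt d$. Thus
\[
\|(J^C-J^0)\xi\|_{L^2}\leq2s\|\xi\|/\sqrt d\leq2^{|Y|}\|\xi\|/\sqrt d.
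\]
Different summands are mapped into orthogonal subspaces, so the same bound holds on the direct sum over all $Y$ of a given size. Applying~\eqref{eq:hybrid} again, now to the $t$ queries, gives $\|\xi_t^C-\xi_t^0\|_{L^2}\leq2^t/\sqrt d$. Since $\|\xi_t^0\|=1$, we get $\sqrt{p_t}\geq1-2^t/\sqrt d$, which implies the lemma.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indist}]
The bound is trivial for $t>n$. For $t\leq n$, combine Lemmas~\ref{lem:truncate} and~\ref{lem:mass} and use $4\sqrt2<6$.
\end{proof}

\begin{cor}\label{cor:lower}
Fix $k\geq4$ and $0<\eps<1$. Every inverse-free $\eps$-tester for $\Cl k$ on $n$ qubits makes at least $n/2-\log n-O(1)$ queries.
\end{cor}

\begin{proof}
Let $N_k$ be the number of elements of $\Cl k$ up to phase. Such an element is determined by the values of $B_U$ on a basis of $V_n$, and these are Hermitian elements of $\Cl{k-1}$. So $N_1=4^n$ and $N_k\leq(2N_{k-1})^{2n}$, whence $\log N_k\leq(4n)^k$.

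Let $f$ be uniform among all functions. For fixed $W$ and $C$, the number $\langle W,D_fC\rangle$ is an average of $d$ independent centered variables of modulus at most $1$. Hoeffding's inequality and a union bound give
\[
\Pr[F_k(D_fC)>1-\eps]\leq4N_k\exp(-(1-\eps)d/4)=o(1).
\]
The tester therefore accepts with probability at most $1/3+o(1)$. If instead $\deg f\leq4$, then $D_fC\in\Cl4\subseteq\Cl k$, and it accepts with probability at least $2/3$. Theorem~\ref{thm:indist} gives $6\sqrt t\,2^{t/2-n/4}\geq1/3-o(1)$, which is the claimed bound.
\end{proof}

\section{Fourth Clifford Level with the Inverse}\label{sec:four}

\begin{thm}\label{thm:four}
There is an absolute constant $c_2>0$ such that $\Delta_4(U)^2\leq16\,e_3(U)$ whenever $e_3(U)\leq c_2/\log(4n)$. Moreover, $\Cl4$ has an $\eps$-tester with one-sided error that makes $O(\sqrt{\log n}+1/\sqrt\eps)$ queries to $U$ and $U^*$.
\end{thm}

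Proposition~\ref{prop:round} gives a cocycle with most of its values in $\Cl3$. Since $\Cl3$ is not a group, it takes work to show that all of its values lie there. We first prove that the gate is monomial up to Clifford factors, and then use the symmetry in~\eqref{eq:Q}.

Fix a unitary $U$. Let $\Gamma=\{a\in V_n:B_U(a)\in\Cl3\}$, and let $\eta$ be the density of its complement. The \emph{translate} of an operator $R$ by $a$ is $R^a:=B_U(a)RB_U(a)$. By~\eqref{eq:cocycle}, $(R^a)^b=R^{a+b}$. Let $P$ be the image of $\Cl1$ in the projective unitary group, identified with $V_n$. Then $P^a$ normalizes $P$ exactly when $a\in\Gamma$. Translating, we find that
\begin{equation}\label{eq:normalize}
P^a\text{ normalizes }P^b\iff a+b\in\Gamma.
\end{equation}

\subsection{Commutator Products}
Let $a\in\Gamma$. The groups $P$ and $P^a$ normalize each other, so the commutator $\{g,x\}$ of $g\in P^a$ and $x\in P$ lies in $K_a:=P\cap P^a$. Each of the two groups carries the non-degenerate symplectic form given by the commutation signs of representatives, and we write $[\cdot,\cdot]$ for both.

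Call $\tilde y\in P^a$ a \emph{partner} of $y\in P$ if $[\tilde y,u]=[y,u]$ for all $u\in K_a$. By non-degeneracy, every $y$ has a partner, and every element of $P^a$ is a partner of some $y$. Define $y\cdot_ax:=\{\tilde y,x\}$.

\begin{lem}\label{lem:product}
For $a\in\Gamma$, the product $\cdot_a$ on $V_n$ is well defined, bilinear, and commutative. The group $P^a$ acts on $V_n$ by the maps $x\mapsto x+y\cdot_ax$, and $V_n\cdot_a(V_n\cdot_aV_n)=0$. If $a,b,a+b\in\Gamma$, then
\begin{equation}\label{eq:swap}
y\cdot_a(z\cdot_bx)=y\cdot_b(z\cdot_ax)\qquad(x,y,z\in V_n).
\end{equation}
\end{lem}

\begin{proof}
A symplectic map $g$ with $g^2=1$ satisfies $[(1+g)u,v]=[u,(1+g)v]$. Applying this to the action of $x$ on $P^a$ gives
\[
[\{\tilde y,x\},z]=[\{\tilde y,x\},\tilde z]=[\{\tilde z,x\},\tilde y]=[\{\tilde z,x\},y].
\]
So $y\cdot_ax$ does not depend on the partner, and $[y\cdot_ax,z]$ is symmetric in $y$ and $z$. Applying the same identity to the action of $\tilde y$ on $P$ shows that it is symmetric in $x$ and $z$. It is linear in $z$, so the product is bilinear and commutative. The description of the action is the definition of a commutator. Finally, $V_n\cdot_aV_n\subseteq K_a$, and $V_n\cdot_aK_a=0$ because $P^a$ is abelian.

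Now let $a,b,a+b\in\Gamma$. By~\eqref{eq:normalize}, each element of $P^b$ normalizes both $P$ and $P^a$. Hence each map $x\mapsto x+y\cdot_bx$ preserves $K_a$ and is an automorphism of $\cdot_a$. Expanding the latter condition gives
\begin{equation}\label{eq:derivation}
y\cdot_b(z\cdot_ax)=x\cdot_a(y\cdot_bz)+z\cdot_a(y\cdot_bx)+(y\cdot_bz)\cdot_a(y\cdot_bx).
\end{equation}
If $y\in K_a$, then $y\cdot_bz=z\cdot_by$ and $y\cdot_bx=x\cdot_by$ lie in $K_a$, so the right side vanishes. Thus $K_a\cdot_b(V_n\cdot_aV_n)=0$. Exchanging $a$ and $b$ shows that the last term of~\eqref{eq:derivation} is always zero.

Put $A_x=x\cdot_a(y\cdot_bz)$ and $A_x'=x\cdot_b(y\cdot_az)$, and define $A_y,A_z,A_y',A_z'$ by cyclic permutation. Then~\eqref{eq:derivation} says that $A_y'=A_x+A_z$. The same holds with the variables permuted, and with $a$ and $b$ exchanged. Therefore
\[
A_y=A_x'+A_z'=(A_y+A_z)+(A_x+A_y)=A_y',
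\]
which is~\eqref{eq:swap}.
\end{proof}

Call a sequence $a_1,\dots,a_j\in\Gamma$ \emph{compatible} if all sums $a_i+a_{i'}$ lie in $\Gamma$.

\begin{lem}\label{lem:length}
If $a_1,\dots,a_j$ is compatible and $y_j\cdot_{a_j}(\cdots(y_1\cdot_{a_1}v)\cdots)\neq0$, then $2^j\leq2n$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:product}, a nested product with subscripts among the $a_i$ is unchanged when the subscripts are permuted, and it vanishes if a subscript is repeated. For $J\subseteq\{1,\dots,j\}$, let $v_J$ be obtained from $v$ by multiplying successively by $y_1,\dots,y_{|J|}$, with the subscripts $a_i$ for $i\in J$.

We claim that these $2^j$ vectors are linearly independent. Suppose that a nonempty sum of distinct terms $v_J$ vanishes, and let $J_0$ be minimal among the sets that occur. Multiply the sum successively by $y_{|J_0|+1},\dots,y_j$, with the subscripts $a_i$ for $i\notin J_0$. The term $v_{J_0}$ becomes the given nonzero product. Every other term acquires a repeated subscript and vanishes, which is a contradiction.
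\end{proof}

\subsection{An Invariant Lagrangian}

\begin{prop}\label{prop:lagrangian}
If $\tau:=\eta\log(4n)\leq1/20$, then there is a Lagrangian $L$ such that every $B_U(a)$ normalizes $\cA_L$.
\end{prop}

\begin{proof}
Let $L$ be maximal among the isotropic subspaces for which $\cA_L$ is invariant under translation; the zero subspace is one of these. Suppose that $L\neq L^\perp$. We enlarge $L$ in three steps.

\begin{enumerate}
\item \emph{A Weyl operator whose translates are mostly Weyl operators modulo $\cA_L$.} Each $P^a$ normalizes $\cA_L$. So, for $a\in\Gamma$, the maps $x\mapsto y\cdot_ax$ preserve $L$ and $L^\perp$. Fix $u_0\in L^\perp\setminus L$. Choose a compatible sequence $a_1,\dots,a_j$ and vectors $y_i$, with $j\geq0$ as large as possible, such that
\[
v:=y_j\cdot_{a_j}(\cdots(y_1\cdot_{a_1}u_0)\cdots)\notin L.
\]
Then $v\in L^\perp$, and $j\leq\log(2n)$ by Lemma~\ref{lem:length}. The complement of $\Gamma':=\Gamma\cap\bigcap_i(\Gamma+a_i)$ has density at most $(j+1)\eta\leq\tau$. By the maximality of $j$, we have $V_n\cdot_av\subseteq L$ for all $a\in\Gamma'$.

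Put $R=w(v)$, and let $a\in\Gamma'$. The commutators of $R$ with representatives of $P^a$ lie in $\cA_L$. Translating by $a$, so do the commutators of the Hermitian Clifford gate $R^a$ with the Weyl operators. The symplectic map $g$ induced by $R^a$ therefore satisfies $(1+g)V_n\subseteq L$, and so fixes $L^\perp$ pointwise. Thus $w(u)R^aw(u)=\pm R^a$ for $u\in L^\perp$, and the Weyl expansion of $R^a$ is supported on one coset of $L$. This coset lies in $L^\perp$, because every translate of $R$ commutes with $\cA_L$. Hence
\begin{equation}\label{eq:flat}
R^a\in w(v_a)\cA_L\quad\text{with }v_a\in L^\perp\qquad(a\in\Gamma').
\end{equation}

\item \emph{A Weyl operator whose translates commute.} If $v_a\in v+L$ for all $a\in\Gamma'$, then $\cA_{L+\F_2v}$ is invariant under $\Gamma'$, and hence under $\Gamma'+\Gamma'=V_n$. This contradicts the maximality of $L$. So there is $b\in\Gamma'$ with $v+v_b\notin L$. Put $\Phi=w(v+v_b)$. Then $\Phi=RR^bE$ for a unitary $E\in\cA_L$.

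Any two points $c,c'\in V_n$ can be moved into $\Gamma'$ by a common translation. So~\eqref{eq:flat} shows that $R^c$ and $R^{c'}$ commute up to a sign $s(c+c')$, which depends only on $c+c'$. It follows that $\Phi^c$ and $\Phi^{c'}$ commute up to the sign $s(c+c')^2s(c+c'+b)^2=1$. Thus $\cA_L$ and the translates of $\Phi$ generate a commutative $*$-algebra $\cA$ that is invariant under translation.

The subspace $L':=\{u:w(u)\in\cA\}$ is isotropic and strictly contains $L$. Let $\Gamma''=\Gamma'\cap(\Gamma'+b)$, whose complement has density at most $2\tau$. For $c\in\Gamma''$, the operator $\Phi^c\in\cA$ is a Weyl operator times a unitary in $\cA_L$, by~\eqref{eq:flat}. Hence $\Phi^c\in\cA_{L'}$ for all $c\in\Gamma''$.

\item \emph{From most translates to all translates.} Fix a character $\chi$ of the algebra $\cA$. By Fact~\ref{fact:standard}(2),
\begin{equation}\label{eq:mean}
\E_c\,\chi(T^c)=\langle I,T\rangle\qquad(T\in\cA).
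\end{equation}
Let $u_1,\dots,u_l$ be a basis of $L'$, and define $\kappa:V_n\to\F_2^l$ by $\chi(w(u_i)^a)=(-1)^{\kappa_i(a)}$. Nonempty products of distinct $w(u_i)$ are traceless, so~\eqref{eq:mean} shows that all fibers of $\kappa$ have the same size. For $c\in\Gamma''$, the operator $\Phi^c$ is a Hermitian Clifford gate in $\cA_{L'}$. By Fact~\ref{fact:standard}(3) and (4), there is a polynomial $q_c:\F_2^l\to\F_2$ of degree at most $2$ such that
\begin{equation}\label{eq:quadratic}
\chi(\Phi^{a+c})=(-1)^{q_c(\kappa(a))}\qquad(a\in V_n,\ c\in\Gamma'').
\end{equation}

Fix any $a_0\in V_n$, and draw $h_1,h_2,h_3\in\F_2^l$ uniformly. For each nonzero $\omega\in\{0,1\}^3$, draw $a_\omega$ uniformly from the fiber of $\kappa$ over $\kappa(a_0)+\sum_i\omega_ih_i$. Each of these seven points is uniform in $V_n$. Since $14\tau<1$, we can fix an outcome in which all seven lie in $\Gamma''$.

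Let $T=\prod_{\omega\in\{0,1\}^3}\Phi^{a_\omega}$, a Hermitian unitary. Third differences of quadratics vanish, so~\eqref{eq:quadratic} gives $\chi(T^c)=1$ for $c\in\Gamma''$. Applying~\eqref{eq:mean} to $(T-I)^2$ gives $\|T-I\|_2^2\leq8\tau<1/2$. Now choose $r$ with $a_\omega+r\in\Gamma$ for all eight $\omega$. Then $T^r$ is a Hermitian Clifford gate with $\|T^r-I\|_2<2^{-1/2}$, so $T^r=I$ by Lemma~\ref{lem:gap}(1). Therefore $\Phi^{a_0}=\prod_{\omega\neq0}\Phi^{a_\omega}\in\cA_{L'}$.
\end{enumerate}
Since $a_0$ was arbitrary, $\cA_{L'}=\cA$ is invariant under translation. This contradicts the maximality of $L$.
\end{proof}

\subsection{From Most Derivatives to All Derivatives}

\begin{prop}\label{prop:exact}
There is an absolute constant $c_3>0$ such that $\eta\leq c_3/\log(4n)$ implies $U\in\Cl4$.
\end{prop}

\begin{proof}
Multiplying $U$ by Clifford gates changes neither $\eta$ nor the conclusion. By Proposition~\ref{prop:lagrangian} and Lemma~\ref{lem:monomial}, we may assume~\eqref{eq:monomial}. Say that a monomial unitary has \emph{bounded degree} if the degrees of its maps $\sigma$ and $\beta$ are at most an absolute constant. By Fact~\ref{fact:degree}(1), this property passes to products of boundedly many factors. The same is true for families of monomial unitaries, with degrees measured jointly in $x$ and the parameters.

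\begin{enumerate}
\item \emph{Each $Q_{y,t}$ has bounded degree.} Let $a\in\Gamma$, and write $A=B_U(a)$ as $\ket x\mapsto\beta(x)\ket{\sigma(x)}$. Since $A=A^*\in\Cl3$, the gate $A^*Z_iA=\diag((-1)^{\sigma_i})$ is Clifford, so $\deg\sigma\leq2$. The Clifford gate $AX^hA^*$ sends $\ket{\sigma(x)}$ to $\beta(x+h)\beta(x)^{-1}\ket{\sigma(x+h)}$. So $\beta(x+h)/\beta(x)$ is a function of degree at most $2$ evaluated at $\sigma(x)$, and $\deg\beta\leq5$. As $\Gamma+\Gamma=V_n$, every $Q_{y,t}$ is proportional to a product of two such gates.

\item \emph{The family $Q_{y,t}$ has bounded degree.} By (1) and~\eqref{eq:Q}, the functions $x\circ y$, $\gamma(x,y)$, and $t\cdot\pi(x)$ have bounded degree in $x$. The first two are symmetric, and the third is linear in $t$. By Fact~\ref{fact:degree}(2), all three have bounded degree in $(x,y,t)$.

\item \emph{Membership in $\Cl3$ is a condition of bounded degree.} Fix Weyl operators $w_1,w_2,w_3$, and put
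\[
M_1=Q_{y,t}w_1Q_{y,t},\qquad M_2=M_1w_2M_1,\qquad M_3=M_2w_3M_2w_3.
\]
Since $Q_{y,t}^*\propto Q_{y,t}$, we have $Q_{y,t}\in\Cl3$ if and only if $M_3$ is a scalar for every choice of $w_1,w_2,w_3$. Write $M_3\ket x=\beta(x,y,t)\ket{\sigma(x,y,t)}$. By (2), the map
\[
(x,y,t)\longmapsto\bigl(\sigma(x,y,t)+x,\ \beta(x,y,t)/\beta(0,y,t)\bigr)\in\F_2^n\times U(1)
\]
has bounded degree. It is trivial whenever $(\pi(y),t)\in\Gamma$, and so outside a set of density at most $\eta\leq c_3$. If $c_3$ is small enough, it is trivial everywhere by Fact~\ref{fact:degree}(3). Hence every $Q_{y,t}$ lies in $\Cl3$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Take $c_2=\min\{10^{-4},c_3/400\}$. If $e_3(U)\leq c_2/\log(4n)$, then the unitary $U'$ of Proposition~\ref{prop:round} lies in $\Cl4$ by Proposition~\ref{prop:exact}. This proves the first claim.

For the tester, draw $a\in V_n$ uniformly and run one round of the test of Section~\ref{sec:three} on $B_U(a)$. This takes $24$ queries to $U$ and $U^*$, and it never rejects $U\in\Cl4$. If $F_4(U)\leq1-\eps$, then by Theorem~\ref{thm:three} and the first claim it rejects with probability at least
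\[
c_1e_3(U)\geq p:=c_1\min\{\eps/16,\ c_2/\log(4n)\}.
\]
The procedure can be run coherently and reversed. Amplitude amplification~\cite{BHMT} distinguishes rejection probability $0$ from rejection probability at least $p$ with $O(p^{-1/2})$ runs and one-sided error.
\end{proof}

We end with the consequence for the quantum uniformity measures of~\cite{BGJ}. Write $\nu_k(U)=\|U\|_{Q^{k+1}}^{2^{k+1}}$. These quantities are determined by $\nu_1(U)=\sum_a|\langle w(a),U\rangle|^4$ and $\nu_{k+1}(U)=\E_a\,\nu_k(\partial_aU)$.

\begin{cor}\label{cor:norm}
There are absolute constants $c,K>0$ such that, if $\|U\|_{Q^5}^{32}\geq1-\delta$ and $\delta\leq c/\log(4n)$, then $F_4(U)\geq1-K\delta$.
\end{cor}

\begin{proof}
Parseval's identity gives $\nu_1\leq F_1$, so $\Delta_1^2\leq2(1-\nu_1)$. A bound $\Delta_k^2=O(1-\nu_k)$, applied to the derivatives and averaged, gives $e_k=O(1-\nu_{k+1})$. Alternating this with Corollary~\ref{cor:low}, we obtain $e_3(U)=O(1-\nu_4(U))=O(\delta)$. Now apply Theorem~\ref{thm:four}.
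\end{proof}

\begin{thebibliography}{99}

\bibitem{GC} D. Gottesman and I. L. Chuang, \emph{Demonstrating the viability of universal quantum computation using teleportation and single-qubit operations}, Nature \textbf{402} (1999), 390--393.

\bibitem{Wang} G. Wang, \emph{Property testing of unitary operators}, Phys. Rev. A \textbf{84} (2011), 052328.

\bibitem{GNW} D. Gross, S. Nezami, and M. Walter, \emph{Schur--Weyl duality for the Clifford group with applications: property testing, a robust Hudson theorem, and de Finetti representations}, Comm. Math. Phys. \textbf{385} (2021), 1325--1393.

\bibitem{Hinsche} M. Hinsche, Z. Bao, P. van Dordrecht, J. Eisert, J. Bri\"et, and J. Helsen, \emph{Clifford testing: algorithms and lower bounds}, arXiv:2510.07164 (2025).

\bibitem{BGJ} K. Bu, W. Gu, and A. Jaffe, \emph{Quantum higher-order Fourier analysis and the Clifford hierarchy}, Proc. Natl. Acad. Sci. USA \textbf{122} (2025).

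\bibitem{Bao} Z. Bao, J. Bri\"et, D. Castro-Silva, P. van Dordrecht, and J. Helsen, \emph{On Clifford hierarchy testing and near-extremizers of noncommutative uniformity norms}, arXiv:2605.26983 (2026).

\bibitem{Aftab} J. Aftab, \emph{A cohomological characterization of the Clifford hierarchy}, arXiv:2610.06699 (2026).

\bibitem{Low} R. A. Low, \emph{Learning and testing algorithms for the Clifford group}, Phys. Rev. A \textbf{80} (2009), 052314.

\bibitem{HLM} A. W. Harrow, C. Y.-Y. Lin, and A. Montanaro, \emph{Sequential measurements, disturbance and property testing}, Proceedings of SODA 2017.

\bibitem{ET} T. Eisner and T. Tao, \emph{Large values of the Gowers--Host--Kra seminorms}, J. Anal. Math. \textbf{117} (2012), 133--186.

\bibitem{deSilva} N. de Silva, \emph{Efficient quantum gate teleportation in higher dimensions}, Proc. R. Soc. A \textbf{477} (2021), 20200865.

\bibitem{BS} S. Beigi and P. W. Shor, \emph{$\mathcal C_3$, semi-Clifford and generalized semi-Clifford operations}, Quantum Inf. Comput. \textbf{10} (2010), 41--59.

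\bibitem{MSD} M. Marcus, S. Subramanian, and M. Dall'Agnol, \emph{The generalized semi-Clifford conjecture holds at level 4}, arXiv:2609.38751 (2026).

\bibitem{dSL} N. de Silva and O. Lautsch, \emph{The generalised semi-Clifford conjecture is false}, arXiv:2609.11903 (2026).

\bibitem{CDS} A. Caranti, F. Dalla Volta, and M. Sala, \emph{Abelian regular subgroups of the affine group and radical rings}, Publ. Math. Debrecen \textbf{69} (2006), 297--308.

\bibitem{HRT} Z. He, L. Robitaille, and X. Tan, \emph{Characterization of permutation gates in the third level of the Clifford hierarchy}, preprint (2025).

\bibitem{Zhandry} M. Zhandry, \emph{How to record quantum queries, and applications to quantum indifferentiability}, Proceedings of CRYPTO 2019.

\bibitem{MH} F. Ma and H.-Y. Huang, \emph{How to construct random unitaries}, Proceedings of STOC 2025.

\bibitem{MPSY} T. Metger, A. Poremba, M. Sinha, and H. Yuen, \emph{Simple constructions of linear-depth $t$-designs and pseudorandom unitaries}, Proceedings of FOCS 2024.

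\bibitem{TW} E. Tang and J. Wright, \emph{Amplitude amplification and estimation require inverses}, preprint (2025).

\bibitem{AM} E. Aichinger and J. Moosbauer, \emph{Chevalley--Warning type results on abelian groups}, J. Algebra \textbf{569} (2021), 30--66.

\bibitem{BLR} M. Blum, M. Luby, and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993), 549--595.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp, \emph{Quantum amplitude amplification and estimation}, Contemp. Math. \textbf{305} (2002), 53--74.

\end{thebibliography}

\end{document}
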